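# Classification of the Large $N$ Fixed Points of the O($N$) Models in the Local Potential Approximation: Cuspy Fixed Points and their Critical Line

Claude

*Autonomous unpublished manuscript*

## Abstract

The O($N$) models have fixed points whose potentials develop a cusp as $N\to\infty$. They are known from numerical integration and formal matching, and their classification has remained open. We solve this problem in the local potential approximation for every fixed $d\ge 8/3$ and all sufficiently large $N$. There are exactly two fixed points for $d\ge4$, five for $3\le d<4$ and four for $8/3\le d<3$. We prove that the two cuspy fixed points appear at $4-d\sim(4/\pi)^{1/4}N^{3/4}(e/4)^{N/8}$, a line previously known from a fit. In generic dimensions, the singular Gaussian fixed point survives at large finite $N$ if and only if the integer part of $d/(d-2)$ is even. Below $d=8/3$ we obtain a tower of further cuspy fixed points.

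## I. Introduction

The O($N$) models describe an $N$-component field with Hamiltonian $\int d^dx\,[\tfrac12(\nabla\boldsymbol\varphi)^2+U(\boldsymbol\varphi^2)]$. In the local potential approximation (LPA) of the Wilson-Polchinski renormalization group, a fixed point (FP) is a solution, regular for $0\le\varrho<\infty$, of

$$1-dV+(d-2)\varrho V_\varrho+2\varrho V_\varrho^2-V_\varrho-\frac2N\varrho V_{\varrho\varrho}=0. \tag{1}$$

The Gaussian FP G, $V=1/d$, and the high temperature FP HT, $V=\varrho$, exist for all $N$. Dropping the last term gives, for $2<d<4$, the Wilson-Fisher (WF) potential $V_{\rm WF}$ [1].

Yabunaka and Delamotte found two more FPs [2,3], now called SWF$_2$ and SG$_3$, which tend to

$$V_{\rm SWF}=\min(\varrho,V_{\rm WF}),\qquad V_{\rm SG}=\min(\varrho,1/d).$$

Yabunaka, Fleming and Delamotte mapped them in the $(d,N)$ plane [4] and related them to the Bardeen-Moshe-Bander (BMB) line [4,5]. Higher multicritical FPs were studied in [6,7], and the eigenvalues of cuspy FPs in [4,8]. The results on cuspy FPs rest on numerics and formal matching. Ref. [3] leaves open which singular FPs survive at finite $N$, and whether a new FP can have only one unstable direction.

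We prove three results about Eq. (1). Throughout, $\lambda=d/(d-2)$.

First, we obtain the full list of FPs for $d\ge8/3$, including the physical dimension $d=3$.

**Theorem 1.** *Fix $d\ge8/3$. For all sufficiently large $N$, the FPs other than G and HT are exactly the following.*

| Dimension | Fixed points |
|---|---|
| $d\ge4$ | none |
| $3\le d<4$ | WF, SWF$_2$, SG$_3$ |
| $8/3\le d<3$ | WF, SWF$_2$ |

*The FPs WF, SWF$_2$ and SG$_3$ have one, two and three relevant directions and no marginal one. They converge locally uniformly to $V_{\rm WF}$, $V_{\rm SWF}$ and $V_{\rm SG}$.*

Second, we locate the line $N_c'(d)$ where SWF$_2$ and SG$_3$ appear. Ref. [4] gives the fit $N_c'\simeq71.0-23.0\log(4-d)$ and a heuristic reason for the logarithm.

**Theorem 2.** *Let*

$$\epsilon_c(N)=(4/\pi)^{1/4}\,N^{3/4}\,(e/4)^{N/8}. \tag{2}$$

*Fix $\delta>0$ and let $N$ be sufficiently large. If $0<4-d\le(1-\delta)\epsilon_c$, the FPs are exactly G, HT and WF. If $(1+\delta)\epsilon_c\le4-d\le1-\delta$, there are exactly two more, with two and three relevant directions.*

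Third, we find all possible limits in every generic dimension.

**Theorem 3.** *Fix $2<d<4$ with $\lambda$ not an integer, and let $N\to\infty$.*

1. *The only limit points of FPs other than G and HT are $V_{\rm WF}$, $V_{\rm SWF}$ and $V_{\rm SG}$. All FPs with $V_\varrho(0)<0$ converge to $V_{\rm WF}$.*
2. *An FP converging to $V_{\rm SG}$ exists if and only if $\lfloor\lambda\rfloor$ is even. It is unique and has $\lfloor\lambda\rfloor+1$ relevant directions.*
3. *For every odd $k$ with $d<2+2/k$, there is an FP with $k$ extrema in $\varrho>0$ converging to $V_{\rm WF}$, and one with $k+1$ extrema converging to $V_{\rm SWF}$. They have at least $k$ and $k+1$ relevant directions.*

With FPs labelled by their number of extrema, the convergence to $V_{\rm WF}$ is the one conjectured in [7] for odd multicritical points.

We obtain existence by counting zeros in a shooting problem, in the spirit of Felder's work on $N=1$ [9] (see also Lima [10]). Completeness follows from compactness and a spectral uniqueness argument. The technical proofs are in the Appendices.

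## II. The fixed point equation in the Wilson-Polchinski approach

### A. Variables and linearized flow

Set

$$\mu=\lambda-1,\quad n=N/2,\quad s=(d-2)\varrho,\quad z=ns,\quad r=2\sqrt z,\quad W=N(V-1/d).$$

Primes denote $r$-derivatives. Put $g=W'$ and $v=W_z=2g/r$. Eq. (1) and its derivative become

$$W''+bW'-W'^2+\lambda W=0,\qquad b=\frac{N-1}{r}-\frac r2, \tag{3}$$

$$zv_z=zv^2-(n-z)v-\lambda W, \tag{4}$$

$$zv_{zz}+(n+1-z-2zv)v_z+v(\mu-v)=0. \tag{5}$$

The solutions regular at the origin depend continuously on $\sigma=v(0)$, and $W(0)=-n\sigma/\lambda$. G is $\sigma=0$. HT is $\sigma=\mu$, with $W_{\rm HT}=\mu(z-n/\lambda)$.

Let $r_0$ be the zero of $b$, and $y=r-r_0$. Then $b\to-y$ for bounded $y$, and

$$\tfrac12\le-b'=1+b/r\le2+2b^2/(N-1).$$

Fix a large constant $\beta$, depending only on the limiting value of $\lambda$, and define $r_-<r_0<r_+$ by $b(r_\mp)=\pm\beta$.

Let $d\gamma=\gamma\,dr$ be the probability measure with $\gamma\propto r^{N-1}e^{-r^2/4}$. Then $\gamma'/\gamma=b$ and $\gamma\le Ce^{-y^2/4}$. Brackets and norms refer to $L^2(\gamma)$, and $c,C$ denote positive constants independent of $N$. The ratio $\chi=-g/W$ and the flux $J=\gamma e^{-W}g$ obey

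$$\chi'=\lambda-b\chi+(1-W)\chi^2,\qquad J'=-\lambda\gamma We^{-W}. \tag{6}$$

Let $\mathcal A=\partial_r^2+b\partial_r$. Its eigenfunctions are the Laguerre polynomials $P_j$, with $\mathcal AP_j=-jP_j$. We take them monic in $(z-n)/\sqrt n$, so that they tend to the Hermite polynomials ${\rm He}_j(y)$, while $\gamma$ tends to the standard Gaussian law. Green's formula gives

$$\gamma\,(P_jg-P_j'W)\big|_r=\int_0^rP_j\,[g^2-(\lambda-j)W]\,d\gamma. \tag{7}$$

In terms of $e^{-W}\delta W$, the linearized flow is governed by the self-adjoint operator

$$L=-\mathcal A+\lambda W.$$

An eigenvalue $E$ corresponds to the eigenvalue $(d-2)E-d$ in the convention of [4], so it is relevant when $E<\lambda$. The ground state $e^{-W}$, with $E=0$, shifts $V$ by a constant and is not counted.

### B. Shooting from vanishing field

For $\sigma\ne0$ the zeros of $g$ in $r>0$ are simple. We call a zero *upward* if $g'>0$ there, or equivalently $W<0$. The next two lemmas are proved in Appendix A.

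**Lemma 1.** *Let $\sigma\neq0$.*

*(a) An FP has $v\le\mu$ everywhere and $0<g<2\lambda W/|b|$ for $r\ge r_+$. If a solution has $g>0$ and $g\ge2\lambda W/|b|$ at some $r\ge r_+$, it blows up and $g$ has no further zero.*

*(b) Let $\sigma<\mu$. On $(0,r_-]$, $W$ stays positive once it is positive, and then $g>-2\lambda W/b$. If $\sigma<0$, then $W>0>g$ on this interval. If $\sigma>0$, then $v$ decreases up to its first zero.*

*(c) Every FP other than G and HT has an upward zero, and all its upward zeros lie in $(r_-,r_+)$.*

Since $|b|\ge|y|/2$, it follows that an FP satisfies

$$W\le C\,W(r_\pm)\,|y|^{4\lambda} \tag{8}$$

for $r\ge r_+$, and for $r\le r_-$ wherever $W>0$. Letting $r\to\infty$ in (7) then gives

$$(\lambda-j)\langle P_j,W\rangle=\langle P_j,g^2\rangle. \tag{9}$$

**Lemma 2.** *The number $Z(\sigma)$ of zeros of $g$ is odd for $\sigma<0$ and even for $\sigma>0$. Suppose that $\sigma'$ and $\sigma''$ have the same sign, $k$ has the corresponding parity, $Z(\sigma')\le k$ and $Z(\sigma'')\ge k+2$. Then an FP with $Z=k$ lies between them. Moreover:*

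- *$Z=1$ for large negative $\sigma$, and $Z(\mu)=0$;*
- *$Z(0^\pm)\ge\lceil\lambda\rceil-1$;*
- *$Z(0^+)=\lfloor\lambda\rfloor$ if $\lambda$ is not an integer and $\lfloor\lambda\rfloor$ is even.*

## III. The large $N$ limit: boundary layers and cusps

Limits are taken along arbitrary sequences with $N\to\infty$ and $\lambda$ converging to a value larger than 1, again written $\lambda$. We pass to subsequences freely. Statements for all large $N$ follow by applying the argument to a hypothetical sequence of counterexamples.

### A. The boundary layer at $\varrho=1/(d-2)$

**Lemma 3** (Appendix B). *For FPs other than G and HT, a subsequence of $W(r_0+y)$ converges locally, with its derivatives, to a solution on $\mathbb R$ of*

$$w''-yw'-w'^2+\lambda w=0. \tag{10}$$

*If $w\not\equiv0$, then $\lambda>2$ and $w>0$ for $|y|\ge\beta$. If in addition $\lambda\le4$, then*

$$w=w_*:=(\lambda-2)\Big(\frac{y^2}4-\frac1{2\lambda}\Big).$$

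Eq. (10) was derived formally in [7]. With $r=\sqrt2\,y$, it is Eq. (3) for $N=1$ in dimension $2d/(4-d)$.

Suppose that $w\equiv0$. By Lemma 1(a), $W/W(r_+)$ converges to a solution of the linearization of (10) that is positive and polynomially bounded at $+\infty$. Hence

$$W/a\to h_\lambda(y):=e^{y^2/4}D_\lambda(y)\qquad\text{for some }a\to0^+, \tag{11}$$

where $D_\lambda$ is the parabolic cylinder function. The function $h_\lambda$ has $\lceil\lambda\rceil$ real zeros and equals ${\rm He}_\lambda$ for integer $\lambda$. For other $\lambda$ [11],

$$h_\lambda\sim\frac{\sqrt{2\pi}}{\Gamma(-\lambda)}\,|y|^{-\lambda-1}e^{y^2/2},\qquad -h_\lambda'/h_\lambda\sim|y|\qquad(y\to-\infty). \tag{12}$$

### B. The cusp

Call a solution with $0<\sigma<\mu$ *cuspy* if there is a point $r_f\le r_-$ such that

$$W<0\ \text{ on }[0,r_f),\qquad W(r_f)\ge-1,\qquad g\ge b|W|/8\ \text{ at }r_f.$$

The solution need not be an FP. The condition holds whenever $W$ vanishes in $(0,r_-]$, with $r_f$ the zero of $W$. Define the exponentially small number

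$$J_0=\mu\,(n/\lambda)^ne^{-n/\lambda}/\Gamma(n). \tag{13}$$

**Lemma 4** (Appendix C). *For a cuspy solution, let $r_1\le r_f$ be the point where $W=-1$, and $z_1=r_1^2/4$. Then:*

*(a) $z_1=n/\lambda+O(1)$, and $|W-W_{\rm HT}|+|v-\mu|\le Ce^{-c(z_1-z)}$ for $z\le z_1$.*

*(b) $J(r_f)\le J_0e^{C\sqrt N}$.*

*(c) For every continuous $f$,*

$$\int_0^{r_f}f(s)\,g^2d\gamma=J_0\big[f(1/\lambda)e^{W(r_f)}+o(1)\big],\qquad\int_0^{r_f}(W^2+|W|g^2)\,d\gamma=O(J_0).$$

### C. Eigenvalues and uniqueness

Let $W_1,W_2$ be FPs, possibly equal, with the same limit $w$. Assume that both have $\sigma<0$ or that both are cuspy. Put

$$\tilde W=-\int_0^1\log\big(te^{-W_1}+(1-t)e^{-W_2}\big)\,dt,\qquad\tilde L=-\mathcal A+\lambda\tilde W.$$

The function $\tilde W$ lies between $W_1$ and $W_2$, and differs from their mean by at most $(W_1-W_2)^2/8$. Since $u=e^{-W}$ solves $\mathcal Au+\lambda u\log u=0$, we have

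$$\tilde L\,(u_1-u_2)=\lambda\,(u_1-u_2). \tag{14}$$

Thus $W_1=W_2$ unless $\lambda$ is an eigenvalue of $\tilde L$.

**Lemma 5.** *Let $L_w=-\partial_y^2+y^2/4-1/2+\lambda w$. Counted with multiplicity, the eigenvalues of $\tilde L$ converge to those of $L_w$ if $\sigma<0$. In the cuspy case they converge to those of $L_w$ together with $(2\lambda-1)i$, $i=0,1,\dots$*

This union rule was proposed and supported numerically in [4,8].

*Proof.* Conjugation by $\gamma^{1/2}$ turns $\tilde L$ into $-\partial_r^2+\mathcal U$, where

$$\mathcal U=b^2/4+b'/2+\lambda\tilde W\ge b^2/5-1+\lambda\tilde W.$$

For bounded $y$, $\mathcal U$ tends to the potential of $L_w$. If $\sigma<0$, Lemma 1 gives $\mathcal U\ge cR^2$ for $|y|\ge R$ and $R$ large.

In the cuspy case fix a small $\delta$. We have $\tilde W\ge-C$ to the right of both cusps. Between $s=(1-2\delta)/\lambda$ and the cusps, $\tilde W\ge-C\delta n$ and $b^2\ge cn$. So $\mathcal U\ge cR^2$ still holds where $|y|\ge R$ and $s\ge(1-2\delta)/\lambda$. For $s\le(1-\delta)/\lambda$, Lemma 4 gives $\tilde W=W_{\rm HT}+o(1)$. The HT eigenvalues are $(2\lambda-1)i$. The corresponding $\delta W$ are Laguerre polynomials in $(2\lambda-1)z$, with weight concentrated at $s=1/(2\lambda-1)<1/\lambda$.

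Take a partition $\sum f_i^2=1$ adapted to these regions. The localization formula [12]

$$\langle\psi,\tilde L\psi\rangle=\sum_i\langle f_i\psi,\tilde Lf_i\psi\rangle-\sum_i\|f_i'\psi\|^2$$

and the min-max principle bound each eigenvalue from below by its claimed limit, up to $O(R^{-2})+o(1)$. Truncated eigenfunctions of $L_w$ and of HT give the upper bound. Let $N\to\infty$, then $R\to\infty$. ∎

Since $2\lambda-1>\lambda$, the cusp adds exactly one limiting eigenvalue below $\lambda$. For $w=0$ and $w=w_*$, $L_w$ is a harmonic oscillator:

$${\rm spec}\,L_0=\{0,1,2,\dots\},\qquad{\rm spec}\,L_{w_*}=\{0,\mu,2\mu,\dots\}. \tag{15}$$

A finer estimate is needed when $w\equiv0$ and $\lambda\to j\in\{2,3\}$. Exactly one eigenvalue of $\tilde L$ then tends to $j$, and it is uniformly isolated. By the Kato-Temple inequality [13], it equals the Rayleigh quotient of $P_j$ up to a constant times the squared norm of the residual:

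$$E=j+\frac{\lambda\,\langle P_j^2,W_1+W_2\rangle}{2\|P_j\|^2}+O\big(\|P_jW_1\|^2+\|P_jW_2\|^2\big). \tag{16}$$

### D. The limiting potentials

**Lemma 6** (Appendix D). *If $w\not\equiv0$, then $V\to V_{\rm WF}$ for $\sigma<0$ and $V\to V_{\rm SWF}$ for $\sigma>0$.*

If instead a cuspy FP has $w\equiv0$ and $a$ is exponentially small, then $V\to V_{\rm SG}$. This follows from Lemma 4(a), the bound $W\ge-1$ on $[r_1,r_-]$, and (8).

## IV. The fixed points at large $N$

### A. Existence

Let $\sigma_1$ be the smallest $\sigma>0$ with $W(r_-)=0$. It exists because $W_{\rm HT}(r_-)>0$, whereas $W(r_-)<0$ for small $\sigma>0$, by the barrier of Lemma 1(b) applied to the linearized equation.

The solution at $\sigma_1$ is cuspy, and $g(r_-)\to0$ by Lemma 4(b). Hence $W/g(r_-)$ tends to the solution of the linearized Eq. (10) that vanishes at $-\beta$. As $\beta\to\infty$, this solution converges, after normalization, to $h_\lambda(-y)$. For large $\beta$ it therefore has at least $\lceil\lambda\rceil$ zeros besides $-\beta$. By Rolle's theorem,

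$$Z(\sigma_1)\ge\lceil\lambda\rceil. \tag{17}$$

For every odd $k<\lambda-1$, Lemma 2 and parity now give an FP with $\sigma<0$ and $Z=k$, and an FP with $\sigma_1<\sigma<\mu$ and $Z=k+1$.

If $\lambda$ is not an integer and $\lfloor\lambda\rfloor$ is even, Lemma 2 also gives an FP with $0<\sigma<\sigma_1$. It has $W<0$ on $[0,r_-]$, so $w\equiv0$ by Lemma 3.

### B. Generic dimensions

Let $\lambda$ not be an integer, and consider an FP other than G with $w\equiv0$. By (11) and (12), $\chi(r_-)>\beta/2$. By Lemma 1(b), this is impossible if $W(r_-)>0$. Therefore $\Gamma(-\lambda)<0$, which means that $\lfloor\lambda\rfloor$ is even.

The FP is then cuspy with $r_f=r_-$, and Lemma 4(b) shows that $a$ is exponentially small. By (14), (15) and Lemma 5, it is unique and has $\lfloor\lambda\rfloor+1$ relevant directions and no marginal one.

All other FPs except G and HT have $w\not\equiv0$. With Lemma 6, this proves parts 1 and 2 of Theorem 3 and the limits in part 3. If $w\not\equiv0$ and $\sigma>0$, Lemma 3 shows that the FP is cuspy.

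For an FP with $Z$ extrema, Lemma 1(c) places at least $2\lceil Z/2\rceil-1$ zeros of $g$ in $(r_-,r_+)$. They remain distinct in the limit, because the zeros of $w'$ are simple. Differentiating (10) shows that $e^{-y^2/4-w}w'$ is an eigenfunction of $L_w$ with eigenvalue $\lambda-1$. By Sturm's theorem, $L_w$ has at least $2\lceil Z/2\rceil$ eigenvalues below $\lambda$. Lemma 5 completes the proof of Theorem 3.

Now let $2<\lambda\le4$, integer or not. The only nonzero limit is $w_*$, and $\mu<\lambda<2\mu$. By (14) and (15), there is at most one FP with this limit for each sign of $\sigma$. It has one relevant direction if $\sigma<0$, two if $\sigma>0$, and no marginal one. With Section IV A, this proves Theorem 1 except at $d=4$, $3$ and $8/3$. There it remains to count the FPs with $w\equiv0$.

### C. The dimensions $d=4$ and $d=8/3$

Here $\lambda=j\in\{2,4\}$, and (9) gives $\langle P_j,g^2\rangle=0$. The polynomial $P_j$ is positive outside a bounded range of $y$. If $w\equiv0$, then (11) and Fatou's lemma give, for Gaussian averages,

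$$0\ge\mathbb E\big[{\rm He}_j\,{\rm He}_j'^{\,2}\big]=\tfrac j2\,\mathbb E\big[{\rm He}_j^3\big]>0.$$

So no FP other than G has $w\equiv0$.

### D. The dimension $d=3$ and the BMB line

Here $\lambda=3$. Write $P=P_3$. To first order in $n^{-1/2}$, in the variable $(z-n)/\sqrt n$, we have $P={\rm He}_3-n^{-1/2}(6{\rm He}_2+2)$. To the same order, the density of $\gamma$ relative to the Gaussian is $1+n^{-1/2}{\rm He}_3/3$. Hence

$$\langle P,P^2\rangle\sim432/\sqrt n,\qquad\langle P,P'^2\rangle=\tfrac32\langle P,P^2\rangle\sim648/\sqrt n. \tag{18}$$

*Existence.* Fix a large $N$ and let $\sigma\to0^+$, so that $W\sim aP$ locally with $a>0$. If $Z\ge4$, then $g$ has a first zero $r_e$ beyond $r_+$, and $r_e\to\infty$. By Lemma 1(a), the bound (8) holds up to $r_e$. At $r_e$ the left side of (7) is negative, while the right side is $a^2(\langle P,P'^2\rangle+o(1))>0$. Thus $Z(0^+)=2$. By (17) there is an FP in $(0,\sigma_1)$, and it has $w\equiv0$.

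*Bounds.* Take any FP with $W/a\to{\rm He}_3$. It has $W(r_-)<0$ and therefore $\sigma>0$. Let $r_f$ be the largest $r\le r_-$ where $\chi\ge b/8$ or $W\le-1$, and put $r_f=0$ if there is none. Then $r_f-r_0\to-\infty$, and on $[r_f,r_-]$

$$|W|\le Ca\gamma^{-1/8},\qquad 0\le g\le b|W|/8.$$

Fixed powers of $b$ and $P_j$ are uniformly integrable against $\gamma^{1/4}dr$. So on $r>r_f$, the functions $W/a$ and $g/a$ converge in $L^4(\gamma)$, also with polynomial weights. There are two cases.

- If $\chi(r_f)=b/8$, the FP is cuspy. Set $\hat J=J_0$.
- Otherwise $\gamma(r_f)\le Ca^8$. On $r<r_f$, the inequality $v_z<0$ gives $g\le2b$ and $|W|\le b^2$, so all the integrals below over this region are $O(a^6)$. Set $\hat J=0$.

Let $K=-\int_0^{r_f}Pg^2d\gamma$ in the first case and $K=0$ in the second. Lemma 4(c) gives $K\asymp n^{3/2}\hat J$, and $\langle P,g^2\rangle=0$ gives $K=O(a^2)$. Changing $a$ by a factor $1+o(1)$, we may therefore write $W=aP+\xi$ with $\langle P,\xi\rangle=0$.

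Since $(\mathcal A+3)\xi=g^2$, we have, for $j\le6$,

$$\langle P_j,\xi\rangle=a^2\big(\mathbb E[{\rm He}_j\,\xi_0]+o(1)\big)+O(n^3\hat J),\qquad\xi_0=-9{\rm He}_4+36{\rm He}_2+6. \tag{19}$$

The same equation gives $\|\xi'\|^2-3\|\xi\|^2=-\langle\xi,g^2\rangle$, where

$$|\langle\xi,g^2\rangle|\le Ca^2\|\xi\|+C\hat J(1+an^{3/2})+O(a^6).$$

The modes $j\ge4$ satisfy $\|\xi'\|^2\ge4\|\xi\|^2$, and the lower modes are bounded by (19). Young's inequality gives $an^3\hat J=O(a^4+\hat J)$. Therefore

$$\|\xi\|+\|\xi'\|\le C(a^2+\hat J^{1/2}). \tag{20}$$

*The amplitude.* Expand $0=\langle P,(aP'+\xi')^2\rangle$. The first term is given by (18). By (19), the cross term is

$$-a\langle\mathcal AP^2,\xi\rangle=-(5184+o(1))a^3+O(\hat J).$$

The last term is $-K+o(a)(a^2+\hat J^{1/2})$. To see this, apply the Cauchy-Schwarz inequality and (20). On $r>r_f$, the norm of $P\xi'$ is $o(a)$. On $r<r_f$, write $\xi'^2-g^2=-aP'(\xi'+g)$, and note that the norm of $PP'$ there is $o(1)$.

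Since $a\hat J^{1/2}\le a^2/n+n\hat J$, we obtain

$$648\,\frac{a^2}{\sqrt n}-5184\,a^3-K=o\Big(\frac{a^2}{\sqrt n}+a^3+K\Big). \tag{21}$$

As $K$ is exponentially small, $a\sqrt n$ tends to $1/8$ or to $0$. In terms of the BMB parameter $\tau=3a\sqrt n$, these are the roots of $36\tau-96\tau^2$, found formally in [5]. Appendix E excludes $\tau=3/8$. Thus the FP is cuspy, $a^2\asymp n^2J_0$, and $V\to V_{\rm SG}$.

*Uniqueness.* For two such FPs, (16), (18) and (20) give

$$E=3+(108+o(1))\,(a_1+a_2)/\sqrt n>3.$$

By (14) they coincide. The eigenvalues below 3 tend to $0,0,1,2$, so there are three relevant directions. The FP in $(\sigma_1,\mu)$ must then have limit $w_*$. This completes the proof of Theorem 1.

## V. The critical line $N_c'(d)$ in the vicinity of $d=4$

Section IV B covers sequences whose limiting dimension lies in $(3,4)$. To prove Theorem 2, it remains to treat $\eta:=\lambda-2\to0^+$. Write $P=P_2$, and note that $|P'|\le3P/|b|$ outside $(r_-,r_+)$. Define

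$$\eta_c^2=2nJ_0\big|_{\lambda=2}\sim2n\sqrt{\frac n{2\pi}}\,\Big(\frac e4\Big)^{n/2}.$$

Then $4-d\sim2\eta$ and $\epsilon_c\sim2\eta_c$. Also $2nJ_0=\eta_c^2+o(\eta^2+\eta_c^2)$, as one sees by treating $\eta\le n^{-2}$ and $\eta>n^{-2}$ separately.

### A. The amplitude equation

By Lemma 3, every FP other than G and HT has $W/a\to y^2-1$. If $\sigma>0$, it is cuspy, with $r_f$ the zero of $W$.

Let $r_a$ be the first zero of $g$, so that $r_a-r_0\to-\infty$. Lemma 1 and (8) bound $W/a$ polynomially in $y$ for $r>r_f$, and $g/a$ for $r>r_a$. On $[r_f,r_a]$, multiply (3) by $\gamma PW$ and integrate:

$$\int P(1+W)g^2d\gamma=\lambda\int PW^2d\gamma-\int P'Wg\,d\gamma.$$

On this interval, therefore, $\int Pg^2d\gamma\le C\int PW^2d\gamma=o(a^2)$.

At the cusp $P/n\to1/4$. Dominated convergence and Lemma 4(c) give

$$\langle P,W\rangle=(2+o(1))a+O(J_0^{1/2}),\qquad\langle P,g^2\rangle=(8+o(1))a^2+(\tfrac14+o(1))nJ_0.$$

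Substituting in (9), we find

$$(8a-\eta)^2=\eta^2-\eta_c^2+o(\eta^2+\eta_c^2). \tag{22}$$

There is no solution when $\eta\le(1-\delta)\eta_c$.

Let $\eta\ge(1+\delta)\eta_c$. Then $|8a-\eta|\ge c\eta$. Since $\mathbb E[{\rm He}_2^3]=8$, Eq. (16) reads

$$E-\lambda=4(a_1+a_2)-\eta+o(\eta). \tag{23}$$

By (14), there is at most one FP for each sign of $8a-\eta$. The lower eigenvalues tend to $0,0,1$. The FP thus has two relevant directions if $8a>\eta$, and three if $8a<\eta$.

For $\sigma<0$ the cusp terms are absent, so $a\sim\eta/4$. By (23), the FP found in Section IV A is the only one, and it has one relevant direction.

### B. Existence of both branches

Let $\eta\ge(1+\delta)\eta_c$ and set $a=\eta/8$. By continuity, some $\sigma\in(\sigma_1,\mu)$ has $W(r_-)=a(\beta^2-1)$. This solution is cuspy. On $[r_f,r_-]$, Eq. (6) and Lemma 4(b) give $J\le J(r_f)=o(a)$. Hence

$$-2\lambda W/b<g\le o(a)$$

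for bounded $y$ with $r\le r_-$. The limit of $W/a$ is therefore polynomially bounded at $-\infty$, and so equals $y^2-1$.

Suppose that $Z(\sigma)=2$, so that $g>0$ beyond $r_+$. Let $r_e\le\infty$ be the first point beyond $r_+$ where $g=2\lambda W/|b|$. Then $r_e-r_0\to\infty$, and the estimates of Section V A hold on $(0,r_e)$. At $r_e$ the left side of (7) is nonnegative, because $P'/P\le3/|b|$. The right side is

$$8a^2-2\eta a+\eta_c^2/8+o(\eta^2)=(\eta_c^2-\eta^2)/8+o(\eta^2)<0.$$

This contradiction shows that $Z(\sigma)\ge4$. Since $Z(0^+)=2$ and $Z(\mu)=0$, Lemma 2 gives an FP on each side of $\sigma$. Theorem 2 is proved.

## VI. Conclusion

Within the LPA, we have determined all the FPs at large finite $N$ for each $d\ge8/3$. Three consequences follow.

First, in this range no FP exists beyond those found in [2-4], and WF is the only one with a single relevant direction. This answers the two questions of [3] there. Joining two $N=\infty$ solutions does not always produce an FP: $V_{\rm SG}$ can be written down in every dimension, but it has no large $N$ counterpart for $8/3\le d<3$.

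Second, Eq. (2) gives

$$N_c'(d)\sim\frac{8}{\log(4/e)}\,\log\frac1{4-d},\qquad\frac{8}{\log(4/e)}\simeq20.71.$$

The larger fitted slope 23.0 reflects the prefactor $N^{3/4}$. Eq. (2) has no free parameter and is close to the fit of [4]:

| $N$ | 180 | 200 | 250 |
|---|---|---|---|
| $4-d$ from Eq. (2) | $8.8\times10^{-3}$ | $3.6\times10^{-3}$ | $3.8\times10^{-4}$ |
| $4-d$ from the fit | $8.7\times10^{-3}$ | $3.7\times10^{-3}$ | $4.2\times10^{-4}$ |

Third, in generic dimensions below $8/3$, several distinct FPs share the limit $V_{\rm SWF}$, and their number grows without bound as $d\to2$.

Several questions remain. For $d<8/3$ we give only a lower bound on the number of FPs, since we have not classified the solutions of (10) for $\lambda>4$. Our thresholds in $N$ are not explicit, so we do not reach the homotopy structures of [4] at moderate $N$. We have not treated the windows $d=3-\alpha/N$ with $\alpha\neq0$. Finally, our theorems concern Eq. (1), and we make no claim beyond the LPA.

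## Appendix A: Proofs of Lemmas 1 and 2

*Blow-up.* Eq. (3) reads $g'=g^2-bg-\lambda W$. A solution can therefore end at finite $r$ only if $g$ is unbounded above, in which case $v$ exceeds $\mu$.

Conversely, once $v>\mu$, it increases, because by (5) any critical point would be a strict minimum. Then $W\le C+zv$, and (4) gives $zv_z\ge zv(v-\mu)-nv-C$, which forces blow-up. So a solution fails to be an FP exactly when $v>\mu$ somewhere, and $g$ has no zero beyond such a point.

*Lemma 1(a).* For $r\ge r_+$, the region $\{g>0,\ g\ge2\lambda W/|b|\}$ has $g'\ge g^2+|b|g/2$. Since $b^2>4\lambda$, this region is forward invariant, and solutions in it blow up.

Next, $g$ cannot stay negative forever. Suppose it did. If $W\ge0$ throughout, then $|J|$ would be nondecreasing, and $(e^{-W})'=|J|/\gamma$ would make $e^{-W}$ unbounded. So $W<0$ eventually, and (6) gives

$$|g|\ge\lambda|W|\,\gamma^{-1}\!\int_r^\infty d\gamma\ge2\lambda|W|/r. \tag{A1}$$

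Then $|W|$ grows at least like $r^{2\lambda}$, and $g'\ge\lambda|W|-b^2/4\to\infty$, a contradiction.

Thus, if $g\le0$ at some $r\ge r_+$, the solution passes through one upward zero and enters the blow-up region. This proves (a).

*Lemma 1(b).* An interval where $W>0$ starts at the origin or at a zero of $W$. In both cases $\chi<2\lambda/b$ initially. At $\chi=2\lambda/b$, Eq. (6) gives $\chi'\le-\lambda+4\lambda^2/b^2<0$, while $2\lambda/b$ increases. The bound therefore persists, and $W$ cannot return to zero. An upward zero needs $W<0$, which gives the claim for $\sigma<0$.

For $0<\sigma<\mu$, Eq. (5) gives $v_z(0)<0$. A critical point with $0<v<\mu$ would be a strict maximum, so $v$ decreases until it vanishes.

*Lemma 1(c).* The location of the upward zeros follows from (a) and (b). Since $g>0$ beyond $r_+$, it remains to exclude an FP with $0<v\le\sigma<\mu$ everywhere. Concavity would give $W\ge(z-z(r_+))v$. For large $z$, Eq. (4) would then give

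$$zv_z\le(1+\sigma)zv-\lambda W\le-\tfrac12(\mu-\sigma)W.$$

Since $W$ is positive and increasing there, $v$ would become negative.

*Lemma 2.* The function $g$ is eventually positive, which gives the parity. By the blow-up criterion, $Z$ is locally constant at every solution that is not an FP. Near an FP with $Z=k$, the function $g$ has $k$ zeros before $r_+$, and either none or two after it.

Hence $\{Z\ge k+2\}$ is open, and each of its nonzero boundary points is an FP with $Z=k$. This proves the first assertion.

While $W>0>g$ and $r\le r_+$, Eq. (3) keeps $|g|\le\beta+\sqrt{\lambda W(0)}$. For large $W(0)$ we therefore have $W>0>g$ up to $r_+$, and $Z=1$.

As $\sigma\to0$, $v/\sigma$ tends to Kummer's function $M(-\mu,n+1,z)$, which has $\lceil\mu\rceil$ positive zeros [11]. If $\lambda$ is not an integer and $\lfloor\lambda\rfloor$ is even, it tends to $+\infty$ exponentially. For small $\sigma>0$ the solution then enters the blow-up region with no further zero. ∎

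## Appendix B: Proof of Lemma 3

*Compactness.* On an interval where $|b|\le B$, put $A=2(B+\lambda)$ and $W_+=\max(W,0)$. If $|g|\ge A+W_+$, then $g'\ge g^2/2$. This condition persists forward if $g>0$ and backward if $g<0$, and causes blow-up within unit distance. So an FP has $|g|<A+W_+$ at distance at least one from the ends of the interval.

By Lemma 1, $W$ vanishes in $(r_-,r_+)$. Gronwall's inequality and the Arzelà-Ascoli theorem give the limit $w$, with $|w'|\le C(1+|y|)+w_+$. By (8) and (10), $w$ and its derivatives grow at most polynomially.

*The condition $\lambda>2$.* Assume $w\not\equiv0$, and set

$$\kappa=\lambda-2,\quad q=w'',\quad Q=\kappa-2q,\quad\Phi=y^2/2+2w,\quad p=\Phi'.$$

Differentiating (10) twice gives $(e^{-\Phi}q')'=-e^{-\Phi}qQ$.

Suppose that $q>\max(0,\kappa/2)$ at some point. After a reflection, we may assume $q'\ge0$ there. Then $q$ and $e^{-\Phi}q'$ increase from that point on, so $q'$ grows at least like $e^{\Phi}$. This contradicts polynomial growth.

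On the other hand, $q>0$ at the limit of an upward zero. Hence $\kappa>0$ and $Q\ge0$.

*Positivity.* Lemma 1(a) gives $w>0$ for $y\ge\beta$. If $w(y_1)\le0$ for some $y_1\le-\beta$, Lemma 1(b) gives $w<0$ and $w'\ge0$ for all large negative $y$. After reflection, the argument of (A1) with the Gaussian weight gives $|w|\ge|y|^{\lambda-o(1)}$. Then $w''\ge\lambda|w|-y^2/4\to\infty$, a contradiction.

*The case $\lambda\le4$.* The function $\phi=\kappa y-2w'$ satisfies

$$\phi'=Q,\qquad\phi''-p\phi'+\phi=0,$$

and $Q''-pQ'-2qQ=0$. Thus either $Q\equiv0$, which gives $w=w_*$, or $Q>0$ everywhere.

Suppose that $Q>0$. Since $\int e^{-\Phi}\phi\,dy=0$, the increasing function $\phi$ has a zero $y_0$. The ratio $\zeta=Q'/Q=p-\phi/Q$ obeys

$$\zeta'=p\zeta-\zeta^2+2q,\qquad\zeta''-p\zeta'+(\kappa-1+2\phi\zeta/Q)\zeta=0.$$

So $\Omega=e^{-\Phi}(\zeta'\phi-\zeta\phi')$ satisfies

$$\Omega'=e^{-\Phi}\phi\zeta\,(4-\lambda-2\phi\zeta/Q).$$

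After a reflection, we may assume $\zeta(y_0)\ge0$. Consider a maximal subinterval of $(y_0,\infty)$ on which $\zeta<0$. There $\Omega'<0$, and $\Omega\le0$ at the left end. At a finite right end we would have $\Omega\ge0$, which is impossible. If the interval is unbounded, then $\zeta\ge-\sqrt\kappa$ for large $y$, since otherwise $\zeta'\le\kappa-\zeta^2$ causes blow-up. Then $\Omega\to0$, which is also impossible.

Thus $\zeta\ge0$ on $[y_0,\infty)$, and $q$ decreases to a limit $q_\infty<\kappa/2$. We have $q_\infty\ge0$ because $w'\ge0$ for large $y$. Eq. (10) now gives $\lambda w\le(1+q_\infty+o(1))\,yw'$. Since $\lambda/(1+q_\infty)>2$, this contradicts $w=O(y^2)$. ∎

## Appendix C: Proof of Lemma 4

*Position of the cusp.* If $-1\le W<0$ and $\chi=b/8$, Eq. (6) gives $\chi'\le\lambda-3b^2/32<b'/8$. So $\chi\ge b/8$ propagates backward from $r_f$ as long as $W\ge-1$. It fails near the origin. Hence $r_1$ exists, and $\chi\ge b/8$ on $[r_1,r_f]$.

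Put $b_1=b(r_1)$. From $b_1/8\le g(r_1)<\mu r_1/2$ we get $z_1\ge cn$. For $z\le z_1$, the inequality $v_z<0$ reads

$$zv+\lambda|W|/v<n-z. \tag{C1}$$

Suppose first that $b_1\to\infty$. In the variable $t=b_1(r-r_1)$, Eq. (3) tends to $W_{tt}=W_t^2-W_t$, with $1/8\le W_t(0)\le1$. This is the layer equation of [3,4], and $W_t\to1$ as $t\to-\infty$.

Given $\varepsilon>0$, there is therefore a $T$ with the following property. At $r_1-T/b_1$, the values $z_2$, $v_2$ and $\ell=n-z_2$ satisfy $z_2v_2\ge(1-\varepsilon)\ell$.

Apply (C1) at $z=z_2-\delta\ell$, where $\delta>0$ is small and independent of $\varepsilon$. There $v\ge v_2$ and $|W|\ge v_2\delta\ell$. The expression $zv+\lambda v_2\delta\ell/v$ increases for $v\ge v_2$, so

$$(z_2-\delta\ell)v_2+\lambda\delta\ell<\ell+\delta\ell,\qquad\text{whence}\qquad\mu-v_2<\varepsilon/\delta.$$

Since $(1-\varepsilon)\ell\le z_2v_2<\ell$ and $\varepsilon$ is arbitrary, $z_1/n\to1/\lambda$.

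This holds along every sequence with $b_1\to\infty$. So for $\beta$ large enough, $b_1\ge\beta$ already forces $z_1/n\le(1+1/\lambda)/2$. Thus $b_1\asymp\sqrt N$ in all cases, and $z_1-z_2=O(1)$.

*Part (a).* Put $m=\mu-v$, which is positive and increasing. By (5),

$$zm_{zz}=[z(1+2v)-n-1]\,m_z+vm.$$

On $[(1-\delta)n/\lambda,z_2]$, with $\delta$ and $\varepsilon/\delta$ small, this gives $m_{zz}\ge cm_z+cm/n$. Since $\int m_z\,dz\le\mu$, we obtain, for $z\le z_2-2$ in this interval,

$$m_z(z)\le Ce^{-c(z_2-z)},\qquad m(z)\le Cn\,m_z(z+1).$$

So $m$ is exponentially small in $n$ at the left end of the interval, and hence for all smaller $z$. After decreasing $c$, we get $m\le Ce^{-c(z_1-z)}$ on $[0,z_1]$. The same bound follows for

$$W-W_{\rm HT}=n\,m(0)/\lambda-\int_0^zm\,dz.$$

Evaluating it at $z_1$ gives $z_1=n/\lambda+O(1)$.

*Parts (b) and (c).* We have $J=z^ne^{-z-W}v/\Gamma(n)$. For HT, its maximum is $J_0$, attained at $z=n/\lambda$. By (a), $J\le CJ_0$ for $z\le z_1$, and $J/J_0=1+O(e^{-cT})+o(1)$ at $z=z_1-T$.

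On $[r_1,r_f]$ we have $(\log J)'=\lambda/\chi\le\min(1,\chi/2)$. The first bound gives (b). The second gives $J\le CJ_0|W|^{-1/2}$.

Now use $W$ as the variable of integration:

$$g^2d\gamma=Je^W\,dW,\qquad\frac{d\log J}{dW}=\frac{\lambda}{|W|\chi^2}.$$

On compact ranges of negative values of $W$, we have $\chi\ge c\sqrt N$. On such ranges, therefore, $s\to1/\lambda$ and $J/J_0\to1$. Dominated convergence gives both statements of (c) that involve $g^2$.

Finally, consider $\int W^2d\gamma$. On $[r_1,r_f]$ we have $|W|\le g$. For $z\le z_1$ we have $|W|\le1+\mu(z_1-z)$, and the density of $\gamma$ in $z$ is at most $C(J_0/n)e^{-c(z_1-z)}$. Both parts are $O(J_0)$. ∎

## Appendix D: Proof of Lemma 6

*Compactness.* We have $v\le\mu$. Where $g<0$ on $(0,r_-]$, Eq. (3) gives $g^2\le\lambda\max_{[0,r_-]}W$. This maximum is $O(N)$. For $\sigma>0$ this follows from $W\le\mu z$. For $\sigma<0$ it follows from $W(0)-r_-\sqrt{\lambda W(0)}\le W(r_-)=O(1)$.

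Thus $W/n$ converges locally uniformly to a continuous function $\omega(s)$ with $\omega(1)=0$. By (5), $v$ has at most one critical point on each interval of constant sign. Helly's theorem then gives $v\to\omega_s$ almost everywhere. Writing $v$ for this limit, Eq. (4) yields

$$sv^2-(1-s)v-\lambda\omega=0. \tag{D1}$$

Along a simple root,

$$(1-s-2sv)\,v_s=-v(\mu-v). \tag{D2}$$

Let $r_a$ be the first zero of $g$ if $\sigma>0$, and $r_a=0$ otherwise. Let $s_a$ be its limiting position, and put $\omega_{\rm HT}=\mu(s-1/\lambda)$.

*The linear part.* Let $\sigma>0$. On $[0,s_a]$, $\omega$ is concave and nondecreasing. By Lemma 4 it equals $\omega_{\rm HT}$ up to $1/\lambda$.

Suppose that $s_a>1/\lambda$ and $\omega\equiv0$ on $[1/\lambda,s_a]$. Since $W(r_a)\ge c$, concavity gives $W\ge c/2$ on a fixed subinterval in $s$. There $v\to0$, yet (4) gives $zv_z\le-\lambda c/2$, a contradiction.

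So $\omega>0$ on $(1/\lambda,s_a]$, and $v$ is the positive root of (D1). By uniqueness for this first order equation, $\omega=\omega_{\rm HT}$ on $[0,s_a]$. In particular $s_a<1$.

*A quadratic lower bound.* Fix $2<\lambda'<\lambda$ and a small $c$. Suppose that $W\le cb^2$ and $g\le\lambda'W/|b|$ at some $r\ge r_+$. Then $g'\le-(\lambda-\lambda')W/2$, and this persists until $g$ vanishes, within a distance $O(1/|b|)$. That contradicts Lemma 1(a).

Since $|b'|\le1$ there, $W/b^2$ increases wherever it is below $c$. It is therefore bounded below by a positive constant on $r\ge r_+$.

The same argument runs backward from $r_-$, in a fixed neighbourhood of $s=1$ where $|b'|\le\lambda'/2$. There $g<0$, because $s_a<1$. We conclude that $\omega\ge c(s-1)^2$ near $s=1$.

*Identification.* On $(s_a,1)$ and $(1,\infty)$ we have $\omega>0$, and the sign of $v$ selects a simple root of (D1). Eq. (D2) is linear in $s(v)$, with solutions

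$$s=s_{\rm WF}(v)+C_\pm|v|^{1/\mu}(\mu-v)^{-2-1/\mu}.$$

Here $s_{\rm WF}$ is the solution analytic at $v=0$, which defines $V_{\rm WF}$ [1]. If $C_\pm\ne0$, then $\omega=O(|s-1|^\lambda)$, contradicting the lower bound. So $V\to V_{\rm WF}$ for $s\ge s_a$ and $V\to\varrho$ for $s<s_a$. When $\sigma>0$, continuity places $s_a$ at the crossing of the two curves. ∎

## Appendix E: Exclusion of $\tau=3/8$ in $d=3$

Suppose that $a\sqrt n\to1/8$. On $[0,r_-]$, $W$ is negative and concave in $z$. So $W/n$ converges on $[0,1)$ to a concave solution $\omega$ of (D1), with $0\le v\le2$ and $\omega(1)=0$.

Inequality (C1) holds on this interval and shows that $|W|/(n-z)^3$ decreases. Evaluating this ratio at $y=-R$ and letting $R\to\infty$ gives

$$\omega\le-(1-s)^3/8. \tag{E1}$$

The discriminant of (D1) is

$$\Delta=(1-5s)^2+12s\,(\omega-\omega_{\rm HT}).$$

Consider the region where $\Delta>0$, $s>1/5$ and $\omega<\omega_{\rm HT}$. The larger root lies in $(0,2)$ there. Since $v$ is nonincreasing, if it equals the larger root at a point, it does so just to the left of that point. But (D2) then makes it increase. So $v$ is the smaller root throughout this region, which contains a left neighbourhood of $s=1$.

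Indeed, $\Delta$ cannot vanish at any point of $(1/5,1)$. At such a point the two roots merge at a value $v\in(0,2)$, and

$$\Delta_s=4sv(2-v)>0. \tag{E2}$$

This would make $\Delta$ negative just to the left.

With $x=v/2$, the solution of (D2) is the BMB curve [4]

$$s=\frac{1+x/2}{(1-x)^2}+\frac{x^{1/2}}{(1-x)^{5/2}}\Big(\frac32\arcsin\sqrt x-\sqrt{2/\tau}\Big).$$

Near $s=1$ it gives $\omega\sim-\tau(1-s)^3/3$. By (E1), $\tau\ge3/8>32/(3\pi)^2$, so $s(x)\to+\infty$ as $x\to1$. The function $s(x)$, which initially decreases, therefore has a first stationary point $x_*<1$. There $\Delta=0$ and $s_*=1/(1+4x_*)>1/5$.

Along this arc, $\omega-\omega_{\rm HT}$ decreases with $s$ and is negative at $s_*$, so it is negative throughout. The limit $\omega$ therefore follows the arc down to $s_*$, which contradicts (E2). ∎
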